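\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\title{Presenting the quantum Schur algebra $S_v(2,d)$:\\
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}%
{\baselineskip}{-\fontdimen2\font}{\normalfont\normalsize\bfseries}}
\@addtoreset{equation}{subsection}
\makeatother
\renewcommand{\theequation}{\alph{equation}}

\newenvironment{pf}{{\em Proof.}}{\hfill$\square$\par\medskip}
\newenvironment{xlem}{{\bf Lemma\ }\em}{\par\medskip}
\newenvironment{xthm}{{\bf Theorem\ }\em}{\par\medskip}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ts}{\otimes}
\newcommand{\sm}{\setminus}
\newcommand{\Sv}{S_v(2,d)}
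\newcommand{\Sz}{S_{\A}(2,d)}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Doty--Giaquinto presentation of the
quantum Schur algebra $\Sv$. It uses no representation theory, no
reduction formula and no prior knowledge of the dimension. The proof
rests on one triangular matrix, which also yields the integral bases
and the reduction formulas of Doty and Giaquinto.
\end{abstract}

\section{Introduction}
Let $E$ be the two-dimensional module of the quantized enveloping
algebra $\U=\U_v(\mathfrak{gl}_2)$. The operators by which $\U$ acts on
$E^{\ts d}$ form the quantum Schur algebra $\Sv$. The main theorem of
Doty and Giaquinto \cite{DG1} says that the kernel of $\U\to\Sv$ is
generated by
$$K_1K_2-v^d \qquad\text{and}\qquad (K_1-1)(K_1-v)\cdots(K_1-v^d).$$
Write $\B_d$ for the quotient of $\U$ by these two elements. It plainly
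maps onto $\Sv$, and the issue is injectivity.

In \cite{DG1} a straightening induction reduces a spanning set of
$\B_d$ to $\binom{d+3}{3}$ elements, and this number is quoted as the
dimension of $\Sv$. The theorem was extended to $S_v(n,d)$ in
\cite{DG2}, and by Du and Parshall \cite{DP} using the construction of
Beilinson, Lusztig and MacPherson \cite{BLM}. The shortest earlier
argument known to us goes through semisimplicity, as in Doty
\cite[\S3]{Do}; see also \cite{DG3}, and \cite{CC} for a recent use of
the method. One first shows that $\B_d$ is finite-dimensional, by means
of weight idempotents and ordered monomials. One then needs three
further results: complete reducibility, the classification of the
simple modules, and either the constituents of $E^{\ts d}$ or the
dimension of $\Sv$.

Our proof keeps the first step and needs none of the three further
results. The idempotents $1_0,\dots,1_d$ cut $\B_d$ into pieces
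$1_j\B_d1_i$. Ordering monomials in both possible ways shows that such
a piece has dimension at most
$$1+\min(i,j,d-i,d-j).$$
This is the number of possible sizes of $I\cap J$, for subsets $I,J$ of
$\{1,\dots,d\}$ with $i$ and $j$ elements. Subsets index a basis of
$E^{\ts d}$, on which $f$ deletes an element and $e$ inserts one. A
monomial $e^a1_bf^c$ can therefore lead from $I$ to $J$ only when
$b\le|I\cap J|$. So one matrix entry for each size of intersection
gives a triangular system, and injectivity follows. This argument
occupies sections \ref{B} and \ref{C}.

Section \ref{D} proves the other theorems of \cite{DG1}, which concern
the integral form. The diagonal entries of our triangular system are
powers of $v$, and this gives the integral bases. The generating
function of each row is a product of linear factors, and its roots give
the reduction formulas. We need neither Lusztig's basis of the integral
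form of $\U$ nor the two inductions by which those formulas are
obtained in \cite{DG1}.

The ingredients have precedents. The idempotents and their relations
come from \cite{DG1,DG2}, and go back to Lusztig's modified algebra
\cite[Ch.~23]{Lu}. Letting the weight decide between the two orderings
is a feature of the canonical basis of that algebra in rank one
\cite[25.3]{Lu}. Our triangularity is an elementary counterpart of the
triangular relation between monomials and the standard basis in
\cite{BLM}, on which \cite{DP} builds. At $v=1$, Lemma \ref{Dc} is the
familiar formula for a product of two inclusion matrices, used for
example in \cite{Sc}. What we add is the observation that the two
obvious bounds on each piece agree, and the derivation of the integral
theorems from the same matrix. We do not treat $S_v(n,d)$ for $n>2$.

\section{Statement of results}\label{S}
Fix $d\in\N=\{0,1,2,\dots\}$. The six theorems below are those of
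\cite[\S2]{DG1}, with the same numbers. The notation is recalled in
section \ref{A}. We begin with the three forms of the presentation.

\subsection{}\label{Sa}
\begin{xthm}
The $\Q(v)$-algebra $\Sv$ has a presentation with generators
$e,f,K^{\pm1}$ and relations
\begin{align}
&KK^{-1}=K^{-1}K=1,\quad KeK^{-1}=v^2e,\quad KfK^{-1}=v^{-2}f,\\
&ef-fe=\frac{K-K^{-1}}{v-v^{-1}},\qquad
\prod_{i=0}^d(K-v^{2i-d})=0.
\end{align}
\end{xthm}

\subsection{}\label{Sb}
\begin{xthm}
It has a presentation with generators $e,f,K_1^{\pm1}$ and relations
\begin{align}
&K_1K_1^{-1}=K_1^{-1}K_1=1,\quad K_1eK_1^{-1}=ve,\quad
K_1fK_1^{-1}=v^{-1}f,\\
&ef-fe=\frac{v^{-d}K_1^2-v^dK_1^{-2}}{v-v^{-1}},\qquad
\prod_{i=0}^d(K_1-v^i)=0.
\end{align}
\end{xthm}

\subsection{}\label{Sc}
\begin{xthm}
It has a presentation with generators $e,f,K_2^{\pm1}$ and relations
\begin{align}
&K_2K_2^{-1}=K_2^{-1}K_2=1,\quad K_2eK_2^{-1}=v^{-1}e,\quad
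K_2fK_2^{-1}=vf,\\
&ef-fe=\frac{v^dK_2^{-2}-v^{-d}K_2^2}{v-v^{-1}},\qquad
\prod_{i=0}^d(K_2-v^i)=0.
\end{align}
\end{xthm}

Theorem \ref{Sb} is the description of the kernel given in the
introduction, with $K_2=v^dK_1^{-1}$ eliminated.

The remaining theorems concern the integral form $\Sz$, where
$\A=\Z[v,v^{-1}]$. Put $K_{b_1,b_2}=\qb{K_1}{b_1}\qb{K_2}{b_2}$, to be
read as zero if an index is negative.

\subsection{}\label{Sd}
\begin{xthm}
The divided powers $e^{(m)},f^{(m)}$ $(m\in\N)$ generate $\Sz$ as an
$\A$-algebra; the same is then true if $K_1^{\pm1}$ or $K_2^{\pm1}$ is
added to them. With $a,b_1,b_2,c$ ranging over $\N$, each of the
following families is an $\A$-basis of $\Sz$:
\begin{align}
&e^{(a)}K_{b_1,b_2}f^{(c)}\qquad(b_1+b_2=d,\ \ a+b_1+c\le d),
\label{Sd:a}\\
&f^{(a)}K_{b_1,b_2}e^{(c)}\qquad(b_1+b_2=d,\ \ a+b_2+c\le d).
\label{Sd:b}
\end{align}
\end{xthm}

In \cite{DG1} the generators include $K_1^{\pm1}$ or $K_2^{\pm1}$. For
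their omission, compare the conjecture after
\cite[Theorem 2.3]{DG2}. The next theorem expands in these bases the
monomials that do not belong to them.

\subsection{}\label{Se}
\begin{xthm}
Let $a,b_1,b_2,c\in\N$ and $b_1+b_2=d$. If $s=a+b_1+c-d\ge1$, then
\begin{multline}\label{Se:a}
e^{(a)}K_{b_1,b_2}f^{(c)}\\
=\sum_{k=s}^{\min(a,c)}(-1)^{k-s}\qb{k-1}{s-1}\qb{b_1+k}{k}
e^{(a-k)}K_{b_1+k,b_2-k}f^{(c-k)}.
\end{multline}
If $s=a+b_2+c-d\ge1$, then
\begin{multline}\label{Se:b}
f^{(a)}K_{b_1,b_2}e^{(c)}\\
=\sum_{k=s}^{\min(a,c)}(-1)^{k-s}\qb{k-1}{s-1}\qb{b_2+k}{k}
f^{(a-k)}K_{b_1-k,b_2+k}e^{(c-k)}.
\end{multline}
\end{xthm}

\subsection{}\label{Sf}
\begin{xthm}
As $(a,b,c)$ runs over the triples in $\N^3$ with $a+b+c\le d$, the
elements $e^{(a)}\qb{K_1}{b}f^{(c)}$ form an $\A$-basis of $\Sz$, and
so do the elements $f^{(a)}\qb{K_2}{b}e^{(c)}$.
\end{xthm}

\section{Quantized enveloping algebras}\label{A}
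This section fixes notation.

\subsection{}\label{Aa}
The $\Q(v)$-algebra $\U$ has generators $e$, $f$ and commuting
invertible generators $K_1$, $K_2$. With $K=K_1K_2^{-1}$, the remaining
relations are
\begin{gather*}
K_1e=veK_1,\quad K_1f=v^{-1}fK_1,\quad
K_2e=v^{-1}eK_2,\quad K_2f=vfK_2,\\
ef-fe=(K-K^{-1})/(v-v^{-1}).
\end{gather*}
We use the comultiplication for which $K_1,K_2$ are group-like and
$$\Delta(e)=e\ts K+1\ts e,\qquad \Delta(f)=f\ts1+K^{-1}\ts f.$$

\subsection{}\label{Ab}
For $h\in\Z$ and $m\in\N$ put $[h]=(v^h-v^{-h})/(v-v^{-1})$ and
$[m]!=[1]\cdots[m]$. The divided powers are $e^{(m)}=e^m/[m]!$ and
$f^{(m)}=f^m/[m]!$. For invertible $Y$ put
$$\qb{h}{m}=\prod_{l=0}^{m-1}\frac{[h-l]}{[l+1]},\qquad
\qb{Y}{m}=\prod_{l=0}^{m-1}
\frac{Yv^{-l}-Y^{-1}v^{l}}{v^{l+1}-v^{-l-1}}.$$
The Gaussian coefficient $\qb{h}{m}$ lies in $\A$, and it vanishes when
$0\le h<m$.

\subsection{}\label{Ac}
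The module $E$ has a basis $w_1,w_2$ with $ew_2=w_1$, $fw_1=w_2$,
$ew_1=fw_2=0$ and $K_kw_l=v^{\delta_{kl}}w_l$. By definition, $\Sv$ is
the image of $\U$ in $\End(E^{\ts d})$. We use the same letter for an
element of $\U$ and for its image. Thus $e=\sum_{p=1}^de_p$ and
$f=\sum_{p=1}^df_p$, where
\begin{equation}\label{Ac:a}
e_p=1^{\ts(p-1)}\ts e\ts K^{\ts(d-p)},\qquad
f_p=(K^{-1})^{\ts(p-1)}\ts f\ts1^{\ts(d-p)}.
\end{equation}
For $I\subseteq\{1,\dots,d\}$ let $u_I$ be the tensor with $w_1$ in the
places belonging to $I$ and $w_2$ elsewhere. These tensors form a basis
of $E^{\ts d}$, and
\begin{align}
&K_1u_I=v^{|I|}u_I,\qquad K_2u_I=v^{d-|I|}u_I,\label{Ac:b}\\
&eu_I=\sum_{p\notin I}v^{*}u_{I\cup\{p\}},\qquad
fu_I=\sum_{p\in I}v^{*}u_{I\sm\{p\}}.\label{Ac:c}
\end{align}
Each $*$ stands for an integer whose value plays no role before
section \ref{D}.

The integral form $\Sz$ is the image of Lusztig's $\A$-form of $\U$.
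That is, it is the $\A$-subalgebra of $\Sv$ generated by the divided
powers, $K_1^{\pm1}$, $K_2^{\pm1}$, and all $\qb{K_1}{m}$ and
$\qb{K_2}{m}$. (The definition in \cite{DG1} does not list the last two
families. By Theorem \ref{Sd} the resulting algebra is the same.)

\section{The algebra $\B_d$}\label{B}
In this section we bound the size of the presented algebra from above.

\subsection{}\label{Ba}
We treat the three presentations together. Let $\B_d$ be the algebra
defined by the generators and relations of \ref{Sa}, \ref{Sb} or
\ref{Sc}. In these three cases respectively, put
$$X=K,\ K_1,\ K_2\qquad\text{and}\qquad
\xi_i=v^{2i-d},\ v^i,\ v^{d-i}\quad(i\in\Z).$$
The $\xi_i$ are distinct and $\prod_{i=0}^d(X-\xi_i)=0$. By Lagrange
interpolation, the elements
$$1_i=\prod_{0\le j\le d,\ j\ne i}\frac{X-\xi_j}{\xi_i-\xi_j}
\qquad(0\le i\le d)$$
are orthogonal idempotents with sum $1$, and
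$X^{\pm1}=\sum_i\xi_i^{\pm1}1_i$. Hence
$\B_d=\bigoplus_{i,j}1_j\B_d1_i$. We set $1_i=0$ for all other
$i\in\Z$.

\subsection{}\label{Bb}
\begin{xlem}
For all $i\in\Z$,
$$e1_i=1_{i+1}e,\qquad f1_i=1_{i-1}f,\qquad (ef-fe)1_i=[2i-d]1_i.$$
\end{xlem}
\begin{pf}
The relation between $X$ and $e$ gives $(\xi_j-\xi_{i+1})1_je1_i=0$.
So $1_je1_i=0$ unless $j=i+1$, and therefore
$e1_i=1_{i+1}e1_i=1_{i+1}e$. The same reasoning applies to $f$. The
last identity results from substituting $\xi_i$ for $X$ in the relation
for $ef-fe$.
\end{pf}

\subsection{}\label{Bc}
\begin{xlem}
For $0\le i,j\le d$, each of the families
\begin{align}
&e^{j-b}1_bf^{i-b}\qquad(0\le b\le\min(i,j)),\label{Bc:a}\\
&f^{b-j}1_be^{b-i}\qquad(\max(i,j)\le b\le d)\label{Bc:b}
\end{align}
spans $1_j\B_d1_i$. Hence $\dim1_j\B_d1_i\le1+\min(i,j,d-i,d-j)$.
\end{xlem}
\begin{pf}
By Lemma \ref{Bb}, $\B_d1_i$ is spanned by the elements $W1_i$ with $W$
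a word in $e$ and $f$, and $W_1(ef-fe)W_21_i$ is a scalar multiple of
$W_1W_21_i$ for any words $W_1,W_2$. So letters may be interchanged
modulo shorter words. By induction on length, the elements $e^af^c1_i$
span $\B_d1_i$, and so do the elements $f^ae^c1_i$.

Now $1_je^af^c1_i$ vanishes unless $j-a$ and $i-c$ have a common value
$b\ge0$, in which case it is $e^a1_bf^c$. Likewise $1_jf^ae^c1_i$
vanishes unless $j+a$ and $i+c$ have a common value $b\le d$, in which
case it is $f^a1_be^c$.
\end{pf}

\section{Identifications}\label{C}
We now show that the bound of Lemma \ref{Bc} is attained on tensor
space.

\subsection{}\label{Ca}
By \ref{Ac}\eqref{Ac:b} we have $K_1K_2=v^d$ and $Xu_I=\xi_{|I|}u_I$ on
$E^{\ts d}$. Together with \ref{Aa}, this shows that the relations of
$\B_d$ hold in $\Sv$. We obtain a homomorphism
$$\pi:\B_d\to\Sv.$$
It sends $1_i$ to the projection onto the span of the $u_I$ with
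$|I|=i$. Since $K_1^{\pm1}$ and $K_2^{\pm1}$ are linear combinations of
these projections, $\pi$ is onto.

Fix $0\le i,j\le d$, and put
$$t=i+j-d,\qquad M_b=e^{(j-b)}1_bf^{(i-b)}\quad(0\le b\le\min(i,j)).$$
Call an integer $r$ {\em admissible} if $\max(0,t)\le r\le\min(i,j)$.
There are exactly $1+\min(i,j,d-i,d-j)$ admissible integers. For each
of them,
$$I=\{1,\dots,i\},\qquad J_r=\{1,\dots,r\}\cup\{i+1,\dots,i+j-r\}$$
are subsets of $\{1,\dots,d\}$ of sizes $i$ and $j$, and
$I\cap J_r=\{1,\dots,r\}$. For $y\in1_j\B_d1_i$, let $\phi_r(y)$ be the
coefficient of $u_{J_r}$ in $\pi(y)u_I$.

\subsection{}\label{Cb}
\begin{xlem}
If $r$ is admissible, then $\phi_r(M_b)=0$ for $b>r$, and
$\phi_r(M_r)\ne0$.
\end{xlem}
\begin{pf}
By \ref{Ac}\eqref{Ac:c}, $[j-b]!\,[i-b]!\,\phi_r(M_b)$ is a sum of
powers of $v$, one for each way of going from $I$ to $J_r$ by $i-b$
deletions followed by $j-b$ insertions. Such a route passes through a
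$b$-element subset of $I\cap J_r$. There is no route if $b>r$, and
there is at least one if $b=r$. A nonempty sum of powers of $v$ is not
zero.
\end{pf}

\subsection{}\label{Cc}
\begin{xthm}
The map $\pi$ is an isomorphism. The elements $e^{(a)}1_bf^{(c)}$ with
$a,b,c\in\N$ and $a+b+c\le d$ form a $\Q(v)$-basis of $\B_d$.
\end{xthm}
\begin{pf}
By Lemma \ref{Cb}, the square matrix $(\phi_r(M_b))$, with $r$ and $b$
admissible, is triangular and invertible. So the $\pi(M_b)$ with $b$
admissible are linearly independent. Their number equals the bound in
Lemma \ref{Bc}. Hence these $M_b$ are a basis of $1_j\B_d1_i$, and
$\pi$ is injective on this space. If $\pi(y)=0$, it follows that
$1_jy1_i=0$ for all $i,j$, so $y=0$. Finally, for $a=j-b$ and $c=i-b$
the inequality $b\ge t$ reads $a+b+c\le d$.
\end{pf}

This proves Theorems \ref{Sa}, \ref{Sb} and \ref{Sc}.

\section{The integral reduction}\label{D}
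We identify $\B_d$ with $\Sv$, and turn to Theorems \ref{Sd}, \ref{Se}
and \ref{Sf}.

\subsection{}\label{Da}
From \ref{Ac}\eqref{Ac:b} we read off
\begin{equation}\label{Da:a}
\qb{K_1}{b}=\sum_{h=0}^d\qb{h}{b}1_h,\qquad
\qb{K_2}{b}=\sum_{h=0}^d\qb{d-h}{b}1_h.
\end{equation}
It follows that $K_{b,d-b}=1_b$, and that $\Sz$ is generated over $\A$
by the divided powers and the $1_b$.

The substitution $e\mapsto f$, $f\mapsto e$, $K_1\mapsto K_2$ turns the
presentation \ref{Sb} into the presentation \ref{Sc}. So it defines an
automorphism $\omega$ of $\Sv$. Since $K_1K_2=v^d$, this automorphism
interchanges $K_1$ and $K_2$. Hence it preserves $\Sz$ and sends $1_b$
to $1_{d-b}$.

For subsets $P,Q$ of $\{1,\dots,d\}$, let $P'$ denote the complement of
$P$, and let $\nu(P,Q)$ be the number of pairs $(p,q)\in P\times Q$
with $p<q$. In each argument, $\nu$ is additive on disjoint unions.

\subsection{}\label{Db}
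\begin{xlem}
We have
$$e^{(a)}u_H=\sum_Jv^{\nu(J\sm H,H)-\nu(J\sm H,J')}u_J,\qquad
f^{(a)}u_I=\sum_Hv^{\nu(I',I\sm H)-\nu(H,I\sm H)}u_H,$$
summed over the $J\supseteq H$ with $|J\sm H|=a$, and over the
$H\subseteq I$ with $|I\sm H|=a$, respectively. In particular, the
elements of $\Sz$ have matrix entries in $\A$.
\end{xlem}
\begin{pf}
The operators in \ref{Ac}\eqref{Ac:a} satisfy $e_p^2=f_p^2=0$, and
$e_pe_q=v^2e_qe_p$ and $f_qf_p=v^2f_pf_q$ for $p<q$. Counting the
permutations of $a$ letters with weight $v^2$ for each inversion gives
$\prod_{l=1}^a(1+v^2+\dots+v^{2l-2})=v^{\binom a2}[a]!$. Therefore
$$e^{(a)}=v^{\binom a2}\sum_Pe_{p_a}\cdots e_{p_1},\qquad
f^{(a)}=v^{\binom a2}\sum_Pf_{p_1}\cdots f_{p_a},$$
summed over the subsets $P=\{p_1<\dots<p_a\}$. The first product sends
$u_H$ to $v^{\nu(P,H)-\nu(P,H')}u_{H\cup P}$ if $P\subseteq H'$, and to
zero otherwise. The second sends $u_I$ to
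$v^{\nu(I',P)-\nu(I,P)}u_{I\sm P}$ if $P\subseteq I$, and to zero
otherwise. Now use $\nu(P,P)=\binom a2$, with $H'=P\sqcup J'$ in the
first case and $I=P\sqcup H$ in the second.
\end{pf}

We can now compute the matrix of Lemma \ref{Cb}.

\subsection{}\label{Dc}
\begin{xlem}
In the notation of \ref{Ca}, let $r$ be admissible and let $x$ be an
indeterminate. Then, for some integer $N$,
$$\sum_{b=0}^{\min(i,j)}\phi_r(M_b)\,x^b
=v^N\prod_{p=1}^r\bigl(1+v^{2p-1-t}x\bigr).$$
\end{xlem}
\begin{pf}
Write $J=J_r$. Since $I$ is an initial segment, $\nu(I',I\sm H)=0$ for
all $H$. So by Lemma \ref{Db} the left side is the sum of
$v^{\gamma(H)}x^{|H|}$ over all subsets $H$ of
$I\cap J=\{1,\dots,r\}$, where
\begin{align*}
\gamma(H)&=\nu(J\sm H,H)-\nu(J\sm H,J')-\nu(H,I\sm H)\\
&=-\nu(J,J')+\nu(J,H)+\nu(H,J')-\nu(H,I).
\end{align*}
Take $N=-\nu(J,J')$. Each $p\in H$ contributes
$(p-1)+(d-j)-(i-p)=2p-1-t$ to the other three terms.
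\end{pf}

\subsection{Proof of Theorem \ref{Sd}: the bases.}\label{Dd}
By Lemma \ref{Dc}, the triangular matrix $(\phi_r(M_b))$, with $r$ and
$b$ admissible, has entries in $\A$ and powers of $v$ on its diagonal.
It is thus invertible over $\A$. If $y\in1_j\Sz1_i$, then every
$\phi_r(y)$ lies in $\A$ by Lemma \ref{Db}. Hence the coordinates of
$y$ in the basis of Theorem \ref{Cc} lie in $\A$. That basis is
contained in $\Sz=\bigoplus_{i,j}1_j\Sz1_i$, so it is an $\A$-basis. It
is the family \ref{Sd}\eqref{Sd:a}, and $\omega$ carries it to
\ref{Sd}\eqref{Sd:b}.\hfill$\square$

\subsection{Proof of Theorem \ref{Sd}: the generators.}\label{De}
Let $T$ be the $\A$-subalgebra (with $1$) generated by the divided
powers. It is stable under $\omega$. By \ref{Da} it suffices to prove
that $1_i\in T$ for $0\le i\le d/2$, and we use induction on $i$.

Put $l=d-2i$. By the induction hypothesis, $T$ contains $1_b$ and
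$1_{d-b}$ for all $b<i$. So it contains
$\varepsilon=1_i+\dots+1_{d-i}$, and also
$$y=f^{(l)}\varepsilon e^{(l)}\varepsilon=f^{(l)}e^{(l)}1_i.$$
Modulo the left ideal $\B_df1_i$, Lemma \ref{Bb} gives, for $k\ge1$,
$$fe^k1_i\equiv\sum_{h=0}^{k-1}[l-2h]\,e^{k-1}1_i
=[k][l-k+1]\,e^{k-1}1_i.$$
Applying this for $k=l,\dots,1$ yields $y\equiv1_i$. Thus $y-1_i$ lies
in $(1_i\B_d1_{i-1})f$. By \ref{Bc}\eqref{Bc:a} it is a linear
combination of the elements $e^{(i-b)}1_bf^{(i-b)}$ with $0\le b<i$,
all of which lie in $T$. They belong to the basis of \ref{Dd} because
$2i\le d$, and $y-1_i\in\Sz$, so the coefficients are in $\A$. Hence
$1_i\in T$.\hfill$\square$

\subsection{Proof of Theorem \ref{Se}.}\label{Df}
In view of $\omega$, it is enough to prove \ref{Se}\eqref{Se:a}. Put
$b=b_1$, $i=b+c$ and $j=a+b$. All terms of the formula lie in
$1_j\B_d1_i$, which is zero unless $i,j\le d$. So we may use the
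notation of \ref{Ca}, with $t=b+s\ge1$.

Let $z\in\{t-1,t-3,\dots,1-t\}$. Every admissible $r$ is at least $t$,
so the product in Lemma \ref{Dc} vanishes at $x=-v^z$. By the proof of
Theorem \ref{Cc}, an element of $1_j\B_d1_i$ killed by all the $\phi_r$
is zero. Consequently
\begin{equation}\label{Df:a}
\sum_{h=0}^{\min(i,j)}(-1)^hg(h)\,M_h=0
\end{equation}
holds for each of the functions $g(h)=v^{zh}$, and hence for their
linear combinations. One such combination, as we see by expanding the
product of $t-1$ factors, is
$$g(h)=\frac1{[b]!\,[s-1]!}\prod_{0\le l<t,\ l\ne b}[h-l]
=\qb{h}{b}\qb{h-b-1}{s-1}.$$
Here $g(b)=(-1)^{s-1}$, and $g(h)=0$ for all other $h$ with $0\le h<t$.
With $h=b+k$, equation \eqref{Df:a} therefore becomes
$$M_b=\sum_{k=s}^{\min(a,c)}(-1)^{k-s}\qb{k-1}{s-1}\qb{b+k}{k}M_{b+k},$$
which is the required formula.\hfill$\square$

\subsection{Proof of Theorem \ref{Sf}.}\label{Dg}
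For $a+b+c\le d$, equation \ref{Da}\eqref{Da:a} gives
$$e^{(a)}\qb{K_1}{b}f^{(c)}
=e^{(a)}1_bf^{(c)}+\sum_{h=b+1}^d\qb{h}{b}e^{(a)}1_hf^{(c)}.$$
Each monomial in the sum either belongs to the basis
\ref{Sd}\eqref{Sd:a} or is, by Theorem \ref{Se}, an $\A$-linear
combination of basis elements $e^{(a')}1_{h'}f^{(c')}$ with $h'>h$. So
if the triples $(a,b,c)$ are listed in order of increasing $b$, the
matrix expressing the first family of Theorem \ref{Sf} in that basis is
unitriangular over $\A$. The first family is therefore an $\A$-basis,
and $\omega$ carries it to the second.\hfill$\square$

\begin{thebibliography}{BLM}

\bibitem[BLM]{BLM} A.~A. Beilinson, G.~Lusztig and R.~MacPherson,
A geometric setting for the quantum deformation of $\mathrm{GL}_n$,
{\em Duke Math. J.} {\bf 61} (1990), 655--677.

\bibitem[CC]{CC} H.~Chen and J.~Chen,
Presenting mirabolic quantum Schur algebras $\mathcal{MS}_v(2,d)$,
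arXiv:2609.08353.

\bibitem[Do]{Do} S.~Doty,
Presenting generalized $q$-Schur algebras,
{\em Represent. Theory} {\bf 7} (2003), 196--213; arXiv:math/0305208.

\bibitem[DG1]{DG1} S.~Doty and A.~Giaquinto,
Presenting quantum Schur algebras as quotients of the quantized
universal enveloping algebra of $\mathfrak{gl}_2$, arXiv:math/0011164.

\bibitem[DG2]{DG2} S.~Doty and A.~Giaquinto,
Presenting Schur algebras,
{\em Internat. Math. Res. Notices} (2002), no.~36, 1907--1944;
arXiv:math/0108046.

\bibitem[DG3]{DG3} S.~Doty and A.~Giaquinto,
Cellular bases of generalized $q$-Schur algebras, arXiv:1012.5983.

\bibitem[DP]{DP} J.~Du and B.~Parshall,
Monomial bases for $q$-Schur algebras,
{\em Trans. Amer. Math. Soc.} {\bf 355} (2003), 1593--1620.

\bibitem[Lu]{Lu} G.~Lusztig,
{\em Introduction to Quantum Groups}, Birkh\"auser, Boston, 1993.

\bibitem[Sc]{Sc} A.~Schrijver,
New code upper bounds from the Terwilliger algebra and semidefinite
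programming,
{\em IEEE Trans. Inform. Theory} {\bf 51} (2005), 2859--2866.

\end{thebibliography}
\end{document}
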